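# A Short Proof of a Blow-up Estimate for the Broadwell Model in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Fonte proved that a solution of the plane Broadwell model stays bounded near a point if its rescaled densities grow no faster than $\theta\ln\tau$, with $\theta<1/4$. We give a short proof of this theorem, which works for all $\theta<1/\ln 2$. It uses only mass balance on rectangles and integration along characteristics, within a single plane.

## 1 - Introduction

A discrete Boltzmann equation is a system

$$\partial_t u_i+c_i\cdot\nabla u_i=\sum_{j,l}a_{ijl}\,u_ju_l \tag{1.1}$$

for finitely many densities $u_i(t,x)\ge 0$, each transported with a constant velocity $c_i$. Bounded continuous data generate a unique solution, on a time interval whose length can be estimated in terms of their supremum. Global solutions exist for small data [2], and for large data in one space dimension [1, 8]. In the plane, one would like to know whether the quadratic collision terms can create a singularity, and how fast it would have to grow.

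For the four-velocity Broadwell model, Bressan and Fonte [3] (see also [4]) studied this question in similarity variables, of the kind used for parabolic equations in [5]. Their main result, [3, Theorem 2], shows that blow-up at a time $t^*$ requires

$$\limsup_{t\to t^*-}\ \frac{(t^*-t)\,\|u(t)\|_{L^\infty}}{\ln|\ln(t^*-t)|}\ \ge\ \frac14 . \tag{1.2}$$

Their proof introduces a Lyapunov functional with time-dependent exponential weights. A rearrangement estimate leads to a Riccati inequality, and hence to a decay rate for line integrals of the rescaled solution. A second functional turns this rate into pointwise decay, and a second Riccati inequality extends the bound to a neighborhood of the point.

Here we prove the same theorem, in its full local form, with $1/\ln 2\approx1.44$ in place of $1/4$. No weighted functional, nonlinear differential inequality or decay rate is needed. We start from one point where the density is large and look backward in time. A definite amount of mass must have arrived near this point. At each earlier scale a definite amount must then have escaped, and after finitely many scales these losses exceed the mass available.

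Some ingredients come from earlier work. The conservation law on planes spanned by two adjacent characteristic directions, and its use to control the gain term, are in [3]. Step 1 below adapts the classical one-dimensional estimate for solutions of small mass, due to Nishida and Mimura [6]; see also [8]. The new ingredient is the inequality (3.9), which replaces the Lyapunov functional. Its form is familiar from Widman's hole-filling technique [9].

Section 2 fixes the notation, and Sections 3 and 4 contain the proof. Section 5 collects some remarks.

## 2 - Rescaled variables and backward pyramids

For $x\in\mathbb R^2$ we write $|x|\doteq\max\{|x_1|,|x_2|\}$, and we assume $|c_i|\le1$. The **backward pyramid** of a point $P^*=(t^*,x^*)$ is the compact set

$$K(P^*)\doteq\big\{(t,x)\,;\ \ t\ge 0,\ \ |x-x^*|\le t^*-t\big\}.$$

Notice that $Q\in K(P)$ implies $K(Q)\subseteq K(P)$.

By a **solution** we mean a continuous function $u$, with nonnegative components, which satisfies the equations along characteristics. Its domain $\Omega$ is a relatively open subset of $[0,\infty[\,\times\mathbb R^2$ containing the backward pyramid of each of its points. We call $P^*$ a **blow-up point** if some $u_i(t,x)$ is unbounded as $x\to x^*$, $t\to t^*-$.

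We shall study points $P^*$ with $t^*>0$ and

$$K(P^*)\setminus\{P^*\}\subset\Omega . \tag{2.1}$$

The reader may think of $\Omega=[0,t^*[\,\times\mathbb R^2$. General domains are allowed in order to cover the primary blow-up points of [3]. Below such a point, the solution is continuous on a cone wider than $K(P^*)$, so (2.1) holds.

As in [3], the rescaled variables at $P^*$ are

$$\tau=-\ln(t^*-t),\qquad \eta=\frac{x-x^*}{t^*-t},\qquad w_i=(t^*-t)\,u_i . \tag{2.2}$$

The pyramid $K(P^*)$ corresponds to the square $|\eta|\le1$.

## 3 - An a priori bound for the Broadwell model

The plane Broadwell model has the velocities

$$c_1=(1,1),\qquad c_2=(1,-1),\qquad c_3=(-1,-1),\qquad c_4=(-1,1).$$

With indices taken modulo 4, its equations are

$$\partial_tu_i+c_i\cdot\nabla u_i=u_{i-1}u_{i+1}-u_iu_{i+2},\qquad i=1,2,3,4. \tag{3.1}$$

They are invariant under a rotation by a right angle, combined with a cyclic shift of the indices.

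We first show that a bound on $w$ over a long but finite range of scales controls $u$ up to the vertex of the pyramid. For an integer $k\ge1$, set

$$N\doteq k\,2^{k+3},\qquad \Lambda_k\doteq 2\,(8k)^N .$$

**Theorem 1.** *Let $u$ be a solution of (3.1), let $P^*=(t^*,x^*)$, and let $0<r\le t^*/\Lambda_k$. Assume that the set*

$$S\doteq K(P^*)\cap\{r\le t^*-t\le\Lambda_k r\}$$

*is contained in $\Omega$, and that*

$$(t^*-t)\,u_i\le k\quad\text{on } S,\qquad i=1,2,3,4. \tag{3.2}$$

*Then $u_i\le 2k/r$ on $\Omega\cap K(P^*)\cap\{t^*-t\le r\}$, for every $i$.*

**Proof.** We can take $x^*=0$. Suppose that the conclusion fails at a point $P$. Let $M>2k/r$ be the maximum of the four densities on the compact set $K(P)\cap\{t^*-t\le2r\}$. By symmetry, we may assume that it is attained by $u_1$, at a point $Q=(t^*-s,\,q_1,q_2)$. Here $|q_1|,|q_2|\le s$, and (3.2) forces $s<r$.

The whole argument takes place in the plane through $Q$ spanned by the directions $(1,c_1)$ and $(1,c_4)$. We parametrize it by

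$$X(a,b)\doteq\big(t^*-a-b,\ \ a-b,\ \ q_2+s-a-b\big).$$

Then $\partial_bX=-(1,c_1)$ and $\partial_aX=-(1,c_4)$. Moreover $Q=X(a_0,b_0)$, where $a_0=(s+q_1)/2$ and $b_0=(s-q_1)/2$ lie in $[0,r[\,$. Two regions of this plane will be used.

* The rectangle $[a_0,r]\times[b_0,r]$ is mapped into $K(Q)\cap\{t^*-t\le2r\}$. There $u_i\le M$.
* The region $D\doteq\{a,b\ge0,\ \ r\le a+b\le\Lambda_kr\}$ is mapped into $S$, because $0\le q_2+s\le 2r$. There $u_i\le k/(a+b)$.

Regarding the densities as functions of $(a,b)$, from (3.1) we get

$$\partial_bu_1=u_1u_3-u_2u_4=-\partial_au_4 . \tag{3.3}$$

Integration over a rectangle $[a',a'']\times[b',b'']$ contained in either region gives the mass balance

$$\int_{a'}^{a''}u_1(a,b')\,da+\int_{b'}^{b''}u_4(a',b)\,db=\int_{a'}^{a''}u_1(a,b'')\,da+\int_{b'}^{b''}u_4(a'',b)\,db . \tag{3.4}$$

For $r\le\rho\le(8k)^Nr$, consider the mass which enters the square $[0,\rho]^2$:

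$$F(\rho)\doteq\int_0^\rho u_1(a,\rho)\,da+\int_0^\rho u_4(\rho,b)\,db .$$

Both integrands are at most $k/\rho$. Hence

$$F(\rho)\le2k . \tag{3.5}$$

STEP 1: The incoming mass. By (3.4) on $[a_0,r]\times[b_0,r]$, we have $\int_{b_0}^ru_4(a_0,b)\,db\le F(r)$. On this rectangle $-\partial_bu_1\le Mu_4$, so that

$$M=u_1(a_0,b_0)\le u_1(a_0,r)+M\int_{b_0}^ru_4(a_0,b)\,db\le\frac kr+M\,F(r).$$

Since $k/r<M/2$, it follows that

$$F(r)>\frac12 . \tag{3.6}$$

STEP 2: The escaping mass. For $r\le\rho<R\le(8k)^Nr$, set

$$E_1\doteq\int_\rho^Ru_1(a,0)\,da,\qquad E_4\doteq\int_\rho^Ru_4(0,b)\,db .$$

The rectangles $[0,\rho]\times[\rho,R]$, $[\rho,R]\times[0,\rho]$ and $[\rho,R]^2$ lie in $D$. Adding their balances (3.4), we find

$$F(R)-F(\rho)=E_1+E_4 . \tag{3.7}$$

In particular, $F$ is nondecreasing.

On $D$, (3.3) gives $\partial_au_4\le u_2u_4\le k\,u_4/(a+b)$. Thus $(a+b)^{-k}u_4$ is nonincreasing in $a$, and

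$$u_4(\rho,b)\le\Big(\frac{\rho+b}{b}\Big)^ku_4(0,b)\le2^k\,u_4(0,b)\qquad\text{for } b\in[\rho,R]. \tag{3.8}$$

The balance on $[0,\rho]\times[\rho,R]$ now yields

$$\int_0^\rho u_1(a,\rho)\,da\le\int_0^\rho u_1(a,R)\,da+\int_\rho^Ru_4(\rho,b)\,db\le\frac{k\rho}{R}+2^kE_4 .$$

In the same way, using $\partial_bu_1\le u_3u_1$ on $[\rho,R]\times[0,\rho]$, we obtain

$$\int_0^\rho u_4(\rho,b)\,db\le \frac{k\rho}{R}+2^kE_1 .$$

By (3.7), the sum of these two inequalities reads

$$F(\rho)\le\frac{2k\rho}{R}+2^k\big(F(R)-F(\rho)\big). \tag{3.9}$$

Take $R=8k\rho$. Since $F(\rho)\ge F(r)>1/2$, this gives

$$F(8k\rho)-F(\rho)>2^{-k-2}.$$

Summing over $\rho=(8k)^jr$, $j=0,\dots,N-1$, we conclude that $F\big((8k)^Nr\big)>N\,2^{-k-2}=2k$. This contradicts (3.5). $\square$

## 4 - Blow-up estimates

For $\theta<1/4$, the next statement is [3, Theorem 2].

**Theorem 2.** *Let $u$ be a solution of (3.1), let $P^*$ satisfy (2.1), and define $w$ by (2.2). Assume that, for some $\theta<1/\ln2$ and all large $\tau$,*

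$$\max_{|\eta|\le1}\,w_i(\tau,\eta)\le\theta\ln\tau,\qquad i=1,2,3,4. \tag{4.1}$$

*Then $P^*$ is not a blow-up point. Moreover, $w_i(\tau,\eta)=O(e^{-\tau})$ as $\tau\to\infty$, uniformly for $\eta$ in compact subsets of $\mathbb R^2$.*

In the original variables, this gives the improved form of (1.2).

**Corollary 1.** *At every blow-up point satisfying (2.1), in particular at every primary one,*

$$\limsup_{x\to x^*,\ t\to t^*-}\ \frac{(t^*-t)\,\max_iu_i(t,x)}{\ln|\ln(t^*-t)|}\ \ge\ \frac1{\ln2}\,.$$

One also recovers [3, Theorem 1]. Indeed, a bounded nonnegative solution $w$ of the rescaled equations tends to zero by Theorem 2. If it is stationary or periodic in $\tau$, it must vanish identically.

**Proof of Theorem 2.** We may assume $\theta>0$. For a large number $T$, set

$$k\doteq\lfloor\theta\ln T\rfloor+1,\qquad r\doteq e^{-T}.$$

Since $2^k\le2\,T^{\theta\ln2}$ and $\theta\ln2<1$, we have

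$$\ln\Lambda_k=\ln2+k\,2^{k+3}\ln(8k)=o(T)\qquad\text{as }T\to\infty .$$

Fix $T$ so large that $\ln\Lambda_k\le T/2$, $e^{-T/2}\le t^*$, and (4.1) holds for all $\tau\ge T/2$. On the set $S$ of Theorem 1 we then have $T/2\le\tau\le T$. Hence

$$(t^*-t)\,u_i\le\theta\ln T<k\qquad\text{on }S .$$

This inequality is strict, and $S$ is a compact subset of $\Omega$. For some $\varepsilon>0$, the hypotheses of Theorem 1 therefore hold at every vertex $(t^*,z)$ with $|z-x^*|\le\varepsilon$, with the same $k$ and $r$. Taking the union of the corresponding pyramids, we obtain $u_i\le2k/r$ at all points of $\Omega$ in the set

$$V\doteq\big\{(t,x)\,;\ \ t^*-r\le t<t^*,\ \ |x-x^*|\le\varepsilon+t^*-t\big\}.$$

Thus $P^*$ is not a blow-up point, and $w_i(\tau,\eta)\le(2k/r)\,e^{-\tau}$ for $\tau\ge T$ and $|\eta|\le\varepsilon e^\tau$. $\square$

**Remark.** If $u$ is not given on the whole strip $t<t^*$, the last estimate holds wherever $w$ is defined. The solution can then be continued to all of $V$. Indeed, the bound $2k/r$ applies equally to any extension of $u$, so the local existence theorem can be used repeatedly, with a time step depending only on $k/r$.

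## 5 - Remarks on a possible blow-up

The proof of Theorem 2 uses (4.1) on just one bounded interval of rescaled time. It therefore shows more than Corollary 1. At a blow-up point satisfying (2.1), for every integer $k\ge1$, the quantity $\max_i\max_{|\eta|\le1}w_i(\tau,\eta)$ must be at least $k$ somewhere in *every* closed $\tau$-interval of length $\ln\Lambda_k$.

The constant $1/\ln2$ comes from (3.8). A particle moving away from the line $\eta_1=0$ reaches the side of the square before the remaining time $t^*-t$ is halved, unless it collides. If its collision rate is at most $k/(t^*-t)$, the probability of avoiding a collision is at least $2^{-k}$.

Our argument does not decide whether blow-up can occur. The recent preprint [7] announces global solutions in a rectangle for large data, with supremum equal to that of the data. Such a bound cannot hold in general: the constant data $(u_1,u_2,u_3,u_4)=(1,1,\tfrac12,1)$ give $\partial_tu_1=\tfrac12$ at interior points at $t=0$. We have made no use of that result.
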